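# Shelling hypersurface sections of tropical linear spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balla, Joswig and Weis proved that tropical hypersurfaces in $\mathbb R^d$ have shellable compactifications. We extend their theorem from $\mathbb R^d$ to an arbitrary tropical linear space. In particular, all tropical linear spaces are shellable in their canonical cell structure, and so are their stable intersections with nested sequences of hypersurfaces. The nesting hypothesis cannot be dropped: every finite group is the fundamental group of a hyperplane section of a three-dimensional Bergman fan. This answers a shellability question of Adiprasito and Björner negatively, and disproves the Mikhalkin–Ziegler conjecture on positive flats.

## 1. Introduction

A tropical polynomial $f$ on $\mathbb R^d$ is the minimum of finitely many affine functions with integer slopes. Its domains of linearity and their faces form the normal complex $\mathcal N(f)$. The hypersurface $\mathcal T(f)$ is the $(d-1)$-skeleton of $\mathcal N(f)$. For a polyhedral complex $X$, let $X\wedge f$ be the complex of nonempty intersections of cells of $X$ with cells of $\mathcal N(f)$.

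A complex is *pointed* if no cell contains a line. As in [BJW], a pointed subcomplex $X$ of a normal complex has two compactifications. The *truncation* $X'$ is its intersection with a large ball. The *toric compactification* $X^\diamond$ is its closure in the tropical toric variety of its recession fan.

Let $M$ be a loopless matroid of rank $r$ on $E$, and write $x(B)=\sum_{b\in B}x_b$. A real function $\mu$ on the bases of $M$ is a *valuation* if, for every $x\in\mathbb R^E$, the bases attaining
$$g(x)=\min_B\,\bigl(\mu(B)-x(B)\bigr)$$
form a matroid $M_x$. The associated *tropical linear space* [Sp] is
$$L=\{x: M_x\text{ has no loops}\}\subset \mathbb R^E/\mathbb R\mathbf 1\cong\mathbb R^d .$$
It is a subcomplex of $\mathcal N(g)$, and this is its canonical cell structure. For $\mu=0$ it is the Bergman fan of $M$ with its coarse structure. For the free matroid it is $\mathbb R^d$.

### Previous results

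- Balla, Joswig and Weis [BJW] proved that $\mathcal T(f)'$ and $\mathcal T(f)^\diamond$ are shellable when $f$ has a full-dimensional Newton polytope. Their proof covers all skeleta of $\mathcal N(f)$.
- For $\mu=0$, certain triangulations of the link of $L$ are known to be shellable. These are the order complex of the lattice of flats [Bj80, AK] and, by recent work, all nested set complexes [B+, CFL]. These results cover neither nontrivial valuations nor, in general, the coarse structure.
- Adiprasito [A] proved that stable intersections of pointed hypersurfaces in $\mathbb R^d$ are homotopy Cohen–Macaulay. This settles the topological form of a question of Markwig and Yu, but does not give shellability.
- Adiprasito and Björner [AB] studied halfspaces and hypersurface sections of Bergman fans. They asked whether the positive side of a Bergman fan is shellable. The question is recorded as open in [B+].

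### New results

**Theorem A.** Let $L$ be a tropical linear space, and let $f$ be a tropical polynomial such that $L\wedge f$ is pointed. Let $X$ be obtained from $L\wedge f$ by any finite sequence of the following operations:

1. passing to a skeleton;
2. replacing the current complex $Y$ by $Y\wedge f'$, for any tropical polynomial $f'$.

Then $X'$ and $X^\diamond$ are shellable. If $X$ is a fan, its link is shellable.

The theorem of [BJW] is the case $L=\mathbb R^d$ with one operation of type 1.

**Corollary B.** Both compactifications of the following complexes are shellable.

(a) Every tropical linear space, modulo its lineality space, in its canonical cell structure.

(b) The stable intersection $L\cdot\mathcal T(f_1)\cdots\mathcal T(f_k)$ for $k<r$, as a subcomplex of $\mathcal N(f_k)$. Here $f_1$ has a full-dimensional Newton polytope, and each of $\mathcal N(g),\mathcal N(f_1),\dots,\mathcal N(f_k)$ refines the preceding one.

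Moreover, the link of every coarse Bergman fan, modulo lineality, is shellable.

For example, $L\cdot\mathcal T(g\odot f)$ is shellable for every $f$ with full-dimensional Newton polytope. When $L=\mathbb R^d$, the factor $g$ is a monomial and has no effect. The next theorem shows that in general it cannot be omitted.

For $\omega\in\mathbb R^E$ with $\omega(E)=0$, let $K^+(M,\omega)$ be the order complex of the poset of flats $F$ with $\omega(F)>0$.

**Theorem C.** For every nontrivial finite group $G$ there are a matroid $M$ of rank 4 and an integer vector $\omega$, with $\omega(E)=0$ and $\omega(F)\ne0$ for all nonempty proper flats $F$, such that:

(a) $\pi_1(K^+(M,\omega))\cong G$;

(b) for some $f$ whose Newton polytope is a full-dimensional simplex, the Bergman fan $L$ of $M$ meets $\mathcal T(f)$ transversally in a two-dimensional complex $Z$, and $G$ is a retract of $\pi_1(Z)$.

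Hence $K^+$, $Z'$ and $Z^\diamond$ have no shellable cell structure.

Section 4.2 gives an explicit example on 22 elements with $H_1(K^+;\mathbb F_2)\neq0$, which can be checked by hand.

The Mikhalkin–Ziegler conjecture, in the form stated as Theorem 2.1 of [AB], says that $K^+$ is homotopy Cohen–Macaulay for generic $\omega$. In rank 4 this would make $K^+$ simply connected. Our weights can be made generic without changing $K^+$, so that statement is false. Even Cohen–Macaulayness fails in every positive characteristic. Part (b) likewise contradicts the homotopical Lefschetz section theorem stated in [AB], since $L$ is contractible.

The arXiv record of [AB] also contains a retitled version, in which at least some statements are made in characteristic zero. I have seen only an excerpt of it and do not know whether it notes that the integral statement fails. Theorem C does not conflict with vanishing of rational homology.

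Section 5 answers the closing question of [BJW], on tropical polytopes. I do not settle shellability of arbitrary complete intersections in $\mathbb R^d$, and I do not claim that the matroids of Theorem C are realizable.

## 2. Shellings that survive refinement

We apply the recursive definition of [Bj84] both to regular cell complexes and to pointed polyhedral complexes. An ordering $\sigma_1,\dots,\sigma_m$ of the maximal cells of a pure $n$-dimensional complex is a *shelling* if $n=0$, or if the following hold for every $j$:

- **(S1)** $\sigma_j\cap\bigcup_{i<j}\sigma_i$ is the union of a set $O_j$ of facets of $\sigma_j$, and $O_j\neq\emptyset$ for $j>1$.
- **(S2)** $\partial\sigma_j$ has a shelling that begins with the members of $O_j$.

**Lemma 1.** Let $X$ be a pure pointed subcomplex of a normal complex. A shelling of $X$ induces shellings of $X'$ and $X^\diamond$, and of the link if $X$ is a fan.

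*Proof.* For a fan, the recursive conditions for $X$ and for its link are the same.

For truncations we use induction on dimension. We have $\sigma'\cap\tau'=(\sigma\cap\tau)'$, so (S1) is preserved. By induction, a shelling of $\partial\sigma$ gives one of $(\partial\sigma)'$. If $\sigma$ is unbounded, $\partial(\sigma')$ has one further facet. That facet is combinatorially a polytope and meets $(\partial\sigma)'$ in its whole boundary, so it can be appended. This gives (S2).

The cell $\sigma^\diamond$ is the disjoint union of the images of $\sigma$ in $\mathbb R^d/\operatorname{span}\rho$, where $\rho$ runs over the faces of the recession cone of $\sigma$. Suppose $x\in\sigma$ and $y\in\tau$ have the same image for a common face $\rho$. Then $x+a=y+b$ for some $a,b\in\rho$, and this point lies in $\sigma\cap\tau$. Hence
$$\sigma^\diamond\cap\tau^\diamond=(\sigma\cap\tau)^\diamond, \tag{1}$$
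and (S1) is preserved. For (S2) we use [BJW, Theorem 12 and Corollary 13]: if $\sigma$ is a pointed polyhedron with rational recession cone, every shelling of $(\partial\sigma)'$ gives the beginning of a shelling of $\partial(\sigma^\diamond)$. ∎

For a polyhedron $P$ and a vector $v$ parallel to its affine hull, put
$$P^v=\{x\in P: x+\varepsilon v\notin P\text{ for all }\varepsilon>0\}.$$
This is the union of the facets whose inner normal is negative on $v$. It is empty exactly when $v$ lies in the recession cone of $P$.

If $P$ is a cone, we can make $v$ generic without changing $P^v$. First add a small relative interior vector of $P$, and then perturb.

**Lemma 2.** Let $R_1,\dots,R_m$ be the maximal domains of linearity of a concave piecewise affine function on $P$, and let $\ell_i$ be the affine function on $R_i$. Let $v$ be generic, and number the domains by increasing slope of $\ell_i$ along $v$. Then
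$$R_j\cap(P^v\cup R_1\cup\dots\cup R_{j-1})=R_j^v .$$
If $R_j^v$ is empty, then $j=1$ and $P^v$ is empty.

*Proof.* The linear parts of the $\ell_i$ are distinct, so their slopes along a generic $v$ are distinct. Let $x\in R_j$. For small $\varepsilon>0$, we have $x+\varepsilon v\in R_j$ exactly when $x\notin P^v$ and $\ell_j$ has the least slope among the $\ell_i$ with $x\in R_i$. This is the stated identity.

If $R_j^v=\emptyset$, then $R_j$ contains a ray in direction $v$. So $P^v=\emptyset$, and the inequality $\ell_j\le\ell_1$ along this ray forces $j=1$. ∎

Let $\sigma$ be a pointed polyhedron, and let $h$ be a linear function that is positive on its nonzero recession vectors. For large $T$, let $C_T(\sigma)$ be the cone over the polytope $(\sigma\cap\{h\le T\})\times\{1\}$. Its facets correspond to those of $\sigma$, with one additional *bounding facet* if $\sigma$ is unbounded.

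**Definition.** A set $O$ of facets of $\sigma$ is a *cap* if, for some $h$ and for arbitrarily large $T$, there is a vector $p$ such that $C_T(\sigma)^p$ is the union of the facets corresponding to $O$. In particular, the bounding facet is not among them. A *cap order* of a pure pointed complex is an ordering that satisfies (S1) and in which every $O_j$ is a cap. In dimension zero, every ordering is a cap order.

The facets contained in $\sigma^v$ always form a cap. Indeed, take $x$ in the relative interior of $\sigma$ and $\lambda$ large. Then $p=(x+\lambda v,1)$ works for all large $T$.

The next lemma is the line shelling argument of Bruggesser and Mani [BM], with the bounding facet last as in [BJW].

**Lemma 3.** If $O$ is a cap of $\sigma$, then $\partial\sigma$ has a cap order that begins with the members of $O$.

*Proof.* We may assume $\dim\sigma\ge2$. Take $C=C_T(\sigma)$ and a generic $p$ as in the definition. For each facet $F$ of $C$, let $a_F\ge0$ be its defining inequality. Choose a generic relative interior point $o$ of $C$, and order the facets by increasing
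$$t_F=a_F(p)/a_F(o).$$
These numbers are distinct, and the negative ones belong to $O$. If there is a bounding facet $B$, then $a_B(p)>0$. We choose $o$ close to a relative interior point of $B$, so that $B$ comes last.

The vector $p_F=p-t_Fo$ lies in the span of $F$, and $a_H(p_F)=a_H(o)(t_H-t_F)$ for every facet $H$. Therefore
$$F^{p_F}=F\cap\bigcup_{t_H<t_F}H .$$
Unless $F$ is first, this set contains $0$, so it contains a facet of $F$. If $F\ne B$ has a bounding facet, that facet is $F\cap B$. It lies in no third facet of $C$, so it is not contained in $F^{p_F}$.

There are only finitely many orderings, so one of them occurs for arbitrarily large $T$. With $B$ omitted, it is the required cap order. ∎

**Proposition 4.** Suppose that a pure pointed $n$-dimensional complex $X$ has a cap order. Then:

(a) this order is a shelling;

(b) if $n\geq 1$, the $(n-1)$-skeleton of $X$ has a cap order;

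(c) $X\wedge f$ has a cap order for every tropical polynomial $f$.

*Proof.* Part (a) follows from Lemma 3 by induction on $n$.

(b) Order each $\partial\sigma_j$ by Lemma 3, beginning with $O_j$. For $j=1,2,\dots$ in turn, list the facets of $\sigma_j$ that are not in $O_j$. Every $(n-1)$-cell is listed exactly once. By (S1), a listed facet of $\sigma_j$ meets its predecessors in this list in the same set as it meets its predecessors in $\partial\sigma_j$. For $n\ge2$, that set is the union of a cap. It is empty only for the first facet of $\partial\sigma_j$, and that facet is listed at step $j$ only if $j=1$.

(c) Assume $n\ge1$. For each $j$, take $T$ and a generic $p$ witnessing that $O_j$ is a cap, with $h<T$ at all vertices of $\sigma_j\wedge f$. Apply Lemma 2 to the cone $C_T(\sigma_j)$, the vector $p$ and the homogenization of $f$. This orders the maximal cells $R$ of $\sigma_j\wedge f$. Choose an ordering that occurs for arbitrarily large $T$, and concatenate these orderings over $j$.

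By Lemma 2, the intersection of $R$ with its predecessors corresponds to $C_T(R)^p$, and it is empty only for the very first cell. A bounding facet of $C_T(R)$ has the same inequality as that of $C_T(\sigma_j)$, so it is not contained in $C_T(R)^p$. ∎

## 3. Tropical linear spaces

In this section we work in $\mathbb R^E$. Everything descends to the quotient by $\mathbb R\mathbf 1$.

We use Rincón's local charts [R]. Fix a basis $B$ of $M$. For $e\notin B$ and $b\in B$, put
$$c_{eb}=\mu(B-b+e)-\mu(B),$$
with $c_{eb}=\infty$ if $B-b+e$ is not a basis.

All edges of a matroid subdivision are single exchanges, so optimality of $B$ can be tested on single exchanges. Thus $B$ is a basis of $M_x$ if and only if $x_e\le x_b+c_{eb}$ for all $e$ and $b$. In that case, $B-b+e$ is a basis of $M_x$ exactly when equality holds. It follows that the subcomplex $L_B=\{x\in L: B\text{ is a basis of }M_x\}$ is given by
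$$x_e=\min_{b\in B}\,(x_b+c_{eb})\qquad(e\notin B). \tag{2}$$

Each $L_B$ is a graph over $\mathbb R^B$, so $L$ is pure of dimension $r$. The interiors of its maximal cells are the places where every minimum in (2) is attained once. There, each $e\notin B$ is parallel in $M_x$ to its minimizer. Consequently, the matroid $M_\sigma$ of a maximal cell $\sigma$ consists of $r$ parallel classes. The vectors parallel to $\sigma$ are those that are constant on each class. If $x\in\sigma$, every basis of $M_\sigma$ is a basis of $M_x$.

Fix a generic weight vector $\gamma\in\mathbb R^E$. For a maximal cell $\sigma$, let $\beta_\sigma(e)$ be the heaviest element in the parallel class of $e$. Define
$$B_\sigma=\beta_\sigma(E),\qquad (v_\sigma)_e=\gamma_{\beta_\sigma(e)}.$$
Then $B_\sigma$ is the heaviest basis of $M_\sigma$, the vector $v_\sigma$ is parallel to $\sigma$, and $\beta_\sigma$ determines $\sigma$.

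Order the maximal cells by decreasing $\gamma(B_\sigma)$, then by increasing $v_\sigma(E)$, and break any remaining ties arbitrarily.

**Proposition 5.** In this order, every maximal cell $\sigma$ meets the union of its predecessors in $\sigma^{v_\sigma}$. This set is empty only for the first cell.

*Proof.* Fix $x\in L$. For a basis $B$ of $M_x$ and $e\notin B$, let $A_e(B)$ be the set of minimizers in (2) at $x$.

*Step 1: the first cell containing $x$.* Let $B$ be the heaviest basis of $M_x$. Consider the point of $L_B$ with coordinates $x_b+\varepsilon\gamma_b$ for $b\in B$. For small $\varepsilon>0$, the minimum for $e$ at this point is attained only by the lightest element of $A_e(B)$. So the point lies in the interior of a maximal cell $\tau$ that contains $x$.

Since $B$ is a basis of $M_\tau$ and is the heaviest basis of $M_x$, we have $B_\tau=B$. Hence $\beta_\tau(e)$ is the lightest element of $A_e(B)$, and the point under consideration is $x+\varepsilon v_\tau$. In particular, $x\notin\tau^{v_\tau}$.

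Let $\sigma\ne\tau$ be another maximal cell containing $x$. If $B_\sigma\ne B$, then $\gamma(B_\sigma)<\gamma(B)$. If $B_\sigma=B$, then $\beta_\sigma(e)\in A_e(B)$ for all $e\notin B$. In that case $v_\sigma\ge v_\tau$ coordinatewise, and $v_\sigma\neq v_\tau$. Either way $\tau$ precedes $\sigma$, so $\tau$ is the first cell containing $x$.

*Step 2: the converse.* Suppose that $x\in\sigma\setminus\sigma^{v_\sigma}$, and now put $B=B_\sigma$. Applying (2) to $x+\varepsilon v_\sigma\in L_B$ gives
$$\gamma_e<\gamma_{\beta_\sigma(e)}=\min\{\gamma_b: b\in A_e(B)\}\qquad(e\notin B).$$
So no single exchange in $M_x$ makes $B$ heavier, and $B$ is the heaviest basis of $M_x$. The displayed equality then gives $\beta_\sigma=\beta_\tau$, so $\sigma=\tau$. Steps 1 and 2 prove the first assertion.

*Step 3: nonemptiness.* Suppose that $\sigma^{v_\sigma}=\emptyset$, and put $B=B_\sigma$. Then $\sigma$ contains a ray in direction $v_\sigma$. Applying (2) far along this ray gives
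$$\gamma_e<\gamma_{\beta_\sigma(e)}=\min\{\gamma_b: c_{eb}<\infty\}\qquad(e\notin B).$$
So $B$ is the heaviest basis of $M$, and $\beta_\sigma$ is uniquely determined. There is therefore at most one such cell. The first cell is one. ∎

*Proof of Theorem A.* Near a generic $\gamma$, the map $\gamma\mapsto v_\sigma$ is a linear surjection onto the space of vectors parallel to $\sigma$. So we may assume that every $v_\sigma$ is generic in the sense of Lemma 2 for $f|_\sigma$.

Order the maximal cells of $L$ as above, and order the cells $R$ of each $\sigma\wedge f$ by Lemma 2. By Proposition 5, the cell $R$ meets its predecessors in $R^{v_\sigma}$, which is empty only for the first cell. This is a cap order of $L\wedge f$.

By Proposition 4, $X$ has a cap order and hence a shelling. Finally, $X$ is a subcomplex of the normal complex of the tropical product of $g$, $f$ and all the polynomials $f'$ used. So Lemma 1 applies. ∎

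*Proof of Corollary B.* For (a) and the statement about links, take $f$ constant. The proof of Theorem A is unchanged after dividing by the lineality space.

For (b), recall that the stable intersection of two tropical varieties in $\mathbb R^d$ is the union of the sets $\sigma\cap\tau$, over pairs of cells with $\dim(\sigma+\tau)=d$ [MS, §3.6]. Let $Y$ be a tropical variety that is a pure $n$-dimensional subcomplex of $\mathcal N(f)$. We claim that $Y\cdot\mathcal T(f)$ is the $(n-1)$-skeleton of $Y$.

If $\sigma\in Y$ and $\tau\in\mathcal T(f)$ satisfy $\dim(\sigma+\tau)=d$, then $\sigma\not\subset\tau$. So $\sigma\cap\tau$ is a proper face of $\sigma$. Conversely, let $\rho$ be a facet of an $n$-cell $\sigma$. Choose a $d$-cell of $\mathcal N(f)$ containing $\sigma$, and a facet $\tau$ of that cell which contains $\rho$ but not $\sigma$. Then $\dim(\sigma+\tau)=d$ and $\sigma\cap\tau=\rho$. This proves the claim.

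Put $X_0=L$, and let $X_i$ be the codimension-one skeleton of $X_{i-1}\wedge f_i$. By the nesting hypothesis, $X_{i-1}\wedge f_i$ is a subcomplex of $\mathcal N(f_i)$. The claim gives $X_i=X_{i-1}\cdot\mathcal T(f_i)$, and Theorem A applies to $X_k$. ∎

## 4. Sections that are not shellable

### 4.1 Deleting triangles with negative points

**Lemma 6.** Let $V$ and $W$ be disjoint finite sets, and put $a=|V|/|W|$. Suppose we are given at least two subsets $H\subset V$ of size at least 3, called *blocks*, and for each block a set $W_H\subset W$ of *colours*. Assume that:

1. any two of the sets $H\cup W_H$ share at most two elements;
2. $a>2$, and $a|W_H|>|H|$ for every block $H$.

Let $\Delta$ consist of the complete graph on $V$ and all triangles that are contained in no block. Then there are a matroid $M$ of rank 4 on $V\cup W$ and an integer weight $\omega$ of total sum zero, nonzero on all nonempty proper flats, such that $K^+(M,\omega)$ is the barycentric subdivision of $\Delta$.

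*Proof.* Take the sets $H\cup W_H$, together with all triples contained in none of them. By condition 1, every triple lies in exactly one member of this family. So the family is the set of hyperplanes of a paving matroid of rank 4 [O, §2.1]. Its other nonempty proper flats are the singletons and the pairs.

Give weight $1$ to each element of $V$ and weight $-a$ to each element of $W$, and rescale to integers. By condition 2, every proper flat that meets $W$ has negative weight. The remaining nonempty proper flats have positive weight, and they are exactly the faces of $\Delta$. ∎

### 4.2 An example on 22 elements

Let $V\cong\mathbb F_2^4$ be the space of even subsets of a six-element set, modulo complementation. It carries the symplectic form $\langle x,y\rangle=|x\cap y|\bmod 2$. The nonzero vectors are the 15 edges of $K_6$, and the totally isotropic planes are its 15 perfect matchings.

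Let $W$ be the set of 1-factorizations of $K_6$. By Sylvester's classical enumeration, $|W|=6$, every perfect matching lies in exactly two factorizations, and any two factorizations share exactly one matching.

The blocks are the 60 cosets of totally isotropic planes. The colours of a block are the two factorizations containing its direction. We check condition 1 for two distinct blocks.

- If they share two colours, they are parallel and hence disjoint.
- If they share exactly one colour, their directions are complementary, so they share one point.
- If they share no colour, they share at most two points, as do any two affine planes over $\mathbb F_2$.

Condition 2 holds because $a=8/3$. The integer weights are $3$ on $V$ and $-8$ on $W$.

A triple $\{x,y,z\}$ lies in a block exactly when $\langle x+y,x+z\rangle=0$. The cochain $\varphi(xy)=1+\langle x,y\rangle$ satisfies
$$\varphi(xy)+\varphi(yz)+\varphi(zx)=1+\langle x+y,x+z\rangle .$$
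So $\varphi$ is a cocycle on $\Delta$. It takes the value $1$ on the cycle through any three points of a block. Hence $H_1(K^+;\mathbb F_2)\ne0$.

The ingredients here are classical. The deleted triples form the symplectic two-graph, and the sets $H\cup W_H$ are blocks of the Witt design $S(3,6,22)$.

### 4.3 Proof of Theorem C(a)

We use the theorem of Pippenger and Spencer [PS]:

> Consider a sequence of uniform hypergraphs with fixed edge size and with the number of vertices tending to infinity. Suppose that all degrees are $(1+o(1))D$, and that any two vertices lie in $o(D)$ common edges. Then the edges can be coloured with $(1+o(1))D$ colours so that edges of the same colour are disjoint.

Put $k=|G|\geq 2$ and $s=2k+1$. Let $U$ be a set of size $u$. All asymptotic statements refer to $u\to\infty$.

**Step 1: a random labelling.** Label the pairs in $U$ independently and uniformly by elements $\varphi(x,y)=\varphi(y,x)^{-1}$ of $G$. Call a triple *balanced* if $\varphi(x,y)\varphi(y,z)=\varphi(x,z)$. This does not depend on the order of its elements.

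Independently, give each $s$-subset $A\subset U$ a uniformly random ordering $x_1,\dots,x_s$. Call $A$ *good* if there are $t\in G\setminus\{1\}$ and $h_1,\dots,h_s\in G$ with
$$\varphi(x_i,x_j)=h_i^{-1}th_j\qquad(i<j). \tag{3}$$
Every triple in a good set is unbalanced, because $t^2\neq t$. Let $\theta>0$ be the probability that a given $s$-set is good. It does not depend on $u$.

Each pattern (3) arises from exactly $k$ choices of $(t,h_1,\dots,h_s)$. Indeed, the substitution $(t,h_i)\mapsto(btb^{-1},bh_i)$ preserves the pattern and lets us assume $h_1=1$. Then
$$t=\varphi(x_1,x_2)\varphi(x_2,x_3)\varphi(x_1,x_3)^{-1},\qquad h_j=t^{-1}\varphi(x_1,x_j)\quad(j>1).$$
The same count for three positions gives $(k-1)k^2$ patterns, which are all the unbalanced ones. So, conditional on $A$ being good, the labels of any triple in $A$ are uniform among the unbalanced patterns. The label of any pair in $A$ is uniform in $G$.

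By Bayes' rule, given the label of a pair, the expected number of good sets containing it is
$$D_2=\theta\binom{u-2}{s-2}.$$
Given the labels of an unbalanced triple, the expected number of good sets containing it is
$$D_3=\frac{k}{k-1}\,\theta\binom{u-3}{s-3}.$$

These counts are concentrated. Fix a $j$-set, with $j\in\{2,3\}$, and condition on its labels. We bound the effect of changing one of the remaining independent variables.

- Each of the $O(u)$ labels with one end in the set changes the count by $O(u^{s-j-1})$.
- Each of the $O(u^2)$ other labels changes it by $O(u^{s-j-2})$.
- Each of the $O(u^{s-j})$ relevant orderings changes it by at most 1.

By the bounded differences inequality, a deviation of $u^{s-j-1/4}$ has probability $\exp(-\Omega(\sqrt u))$. A union bound shows that the following hold with probability tending to one.

(i) Every pair lies in $(1+o(1))D_2$ good sets.

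(ii) Every unbalanced triple lies in $(1+o(1))D_3$ good sets.

The next property fails with probability $O\bigl(u^4(1-k^{-4})^{u-4}\bigr)$.

(iii) For any four or fewer distinct $x_i\in U$ and any $t_i\in G$, there is a further vertex $z$ with $\varphi(x_i,z)=t_i$ for all $i$.

Fix an outcome satisfying (i)–(iii).

**Step 2: two colourings.** Apply the Pippenger–Spencer theorem to the hypergraph whose vertices are the pairs in $U$ and whose edges are the sets $\binom A2$, for $A$ good. Its codegrees are $O(u^{s-3})=o(D_2)$. We obtain a colouring $c$ of the good sets, with $(1+o(1))D_2$ colours, such that distinct sets of the same colour share at most one point.

Apply the theorem again, with the unbalanced triples as vertices and the sets $\binom A3$ as edges. The codegrees are $O(u^{s-4})=o(D_3)$. We obtain a colouring $\lambda$, with $(1+o(1))D_3$ colours, such that distinct sets of the same colour share at most two points.

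By the prime number theorem, we may regard $\lambda$ as taking values in $\mathbb F_q$, for a prime $q=(1+o(1))D_3$. Since $s\ge5$, we have $q\geq u$ for large $u$. Identify $U$ with a subset of $\mathbb F_q$.

**Step 3: blocks.** Put $V=U\times\mathbb F_q$. For each good set $A$ and each $b_0,b_1\in\mathbb F_q$, take the *large block*
$$\{(x,\ \lambda(A)x^2+b_1x+b_0): x\in A\},$$
and give it the single colour $c(A)$.

Suppose two large blocks share three points. Then their polynomials coincide, and their good sets have the same value of $\lambda$ and share three points. So the blocks are equal.

Two distinct large blocks of the same colour share at most one point. If their good sets differ, this follows from the choice of $c$. If their good sets agree, their polynomials differ by a nonzero polynomial of degree at most one.

The *small blocks* are the triples in $V$ that lie over an unbalanced triple of $U$ and are contained in no large block. Fix an unbalanced triple $\{x,y,z\}$ and two points of $V$ over $x$ and $y$. The $q$ points over $z$ correspond bijectively to the leading coefficients of the interpolating polynomials. By (ii) and the choice of $\lambda$, all but $o(q)$ of them give triples inside large blocks.

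Thus each pair in $V$ lies in $o(uq)$ small blocks. Colour the small blocks greedily with $o(uq)$ new colours, so that blocks of the same colour share at most one point.

Let $W$ be the set of all colours. Condition 1 of Lemma 6 holds by construction. Moreover,
$$\frac{|V|}{|W|}\ \ge\ \frac{uq}{(1+o(1))D_2+o(uq)}\ \longrightarrow\ \frac{k(s-2)}{k-1}\ >\ s,$$
where the last inequality is equivalent to $s>2k$. So condition 2 holds for large $u$. The triangles missing from the resulting complex $\Delta$ are exactly those lying over unbalanced triples.

**Step 4: the fundamental group.** Put $\varphi(x,x)=1$ and pull $\varphi$ back to $V$. The product of the labels around every triangle of $\Delta$ is $1$. Multiplying labels along closed edge paths therefore defines a homomorphism $\pi_1(\Delta)\to G$. It is surjective by (iii).

For injectivity, take a closed edge path with product $1$. Every triple with two points in one fibre is a triangle of $\Delta$. So we can slide the path, one vertex at a time, into $U\times\{0\}$, which we identify with $U$.

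By (iii), any path on at most four distinct vertices $x_i$ has a *cone point*. This is a further vertex $z$ with $\varphi(x_i,z)=\varphi(x_i,x_{i+1})\varphi(x_{i+1},z)$ along the path, so that every $\{x_i,x_{i+1},z\}$ is a triangle of $\Delta$. The same is true for a cycle on at most four distinct vertices with product $1$.

We now use induction on the length of the closed path. Cancel backtracking, so that any three cyclically consecutive vertices are distinct. If the length is at most four, the path is trivial or has a cone point, and we are done.

Otherwise, consider consecutive vertices $x_0,\dots,x_4$. If $x_0=x_3$, replace $x_3$ by a cone point of $x_2x_3x_4$ different from $x_1$; one exists by (iii). Now $x_0,x_1,x_2,x_3$ are distinct. Replace this segment by $x_0zx_3$, where $z$ is a cone point of the segment. This gives a shorter homotopic path, and completes the induction.

Hence $\pi_1(\Delta)\cong G$, and Lemma 6 proves (a). ∎

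### 4.4 Proof of Theorem C(b)

Let $K$ be the order complex of the nonempty proper flats of $M$. Realize it in $\mathbb R^E/\mathbb R\mathbf 1$ with the indicator vectors $e_F$ as vertices. The Bergman fan $L$ is the cone over $K$ [AK].

Let $K^+$ and $K^-$ be the subcomplexes induced on the positive and negative flats. Since every vertex lies in one of them, $K\setminus K^-$ deformation retracts onto $K^+$ by linearly removing the weight on negative vertices. This homotopy preserves the set $\{\omega>0\}$. So the hyperplane section $L\cap\{\omega=1\}$ is homotopy equivalent to $K^+$.

Choose linearly independent integer linear forms $w_1,\dots,w_d$ on $\mathbb R^E/\mathbb R\mathbf 1$ and positive reals $c_1,\dots,c_d$. Take each $w_i/c_i$ so close to $\omega$ that it has the same sign as $\omega$ on every $e_F$. Put
$$f=\min(0,\ c_1-w_1,\ \dots,\ c_d-w_d),\qquad h=\max_i\, w_i/c_i .$$
The Newton polytope of $f$ is a $d$-simplex. Varying the $c_i$ translates $\mathcal T(f)$ in an arbitrary direction. We may therefore assume that $Z=L\cap\mathcal T(f)$ is a transversal intersection. Directly from the definition of $f$,
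$$\{h=1\}\subset\mathcal T(f)\subset\{h\ge1\}.$$

The function $h$ is positive on $K^+$, so $x\mapsto x/h(x)$ maps $K^+$ into $Z$. It is negative on $K^-$, so radial projection maps $Z$ into $K\setminus K^-$. The composite
$$K^+\to Z\to K\setminus K^-\to K^+$$
is the identity. Thus $G$ is a retract of $\pi_1(Z)$.

By (1) and the nerve theorem, $Z$, $Z'$ and $Z^\diamond$ are homotopy equivalent. A shellable two-dimensional regular cell complex is simply connected [Bj84]. So none of $K^+$, $Z'$ and $Z^\diamond$ has a shellable cell structure. ∎

## 5. Tropical polytopes

The closing question of [BJW] asks whether the covector decomposition of every tropical polytope is shellable. The answer is no, even in the pure case.

**Proposition 7.** Let $\Gamma$ be a simplicial complex on $\{1,\dots,d\}$. In the chart $x_0=0$, the max-tropical convex hull of the points $-e_F$, for $F\in\Gamma$ including $F=\emptyset$, is the union of the coordinate cubes $[-1,0]^F$.

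*Proof.* A point of the hull has the form $x=\max_F(\lambda_F\mathbf 1-e_F)$ with $\max_F\lambda_F=0$. If $\lambda_F=0$, then $-e_F\le x\le0$, so $x\in[-1,0]^F$. Conversely, any $x\in[-1,0]^F$ is the coordinatewise maximum of $-e_F$ and the vectors $x_i\mathbf 1-e_{F\setminus i}$ for $i\in F$. ∎

If $\Gamma$ consists of two disjoint edges, this tropical polytope is the union of two squares that meet in one point. Every polytopal subdivision of it is pure of dimension two and is not connected in codimension one. So no such subdivision is shellable.
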